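\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\FT}{\mathsf{FT}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\foc}{\Downarrow}
\newcommand{\du}[1]{\overline{#1}}
\newcommand{\tri}[3]{\langle #1;#2,#3\rangle}
\newcommand{\yields}{\mathrel{\triangleright}}
\newcommand{\rn}[1]{\mathit{#1}}
\newcommand{\irule}[3]{{\scriptstyle\rn{#1}}\,\dfrac{#2}{#3}}
\newcommand{\twoexp}{\mathbf{2EXPTIME}}
\newcommand{\Nat}{\mathbb{N}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

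\begin{document}

\title[From ticket entailment to counter systems and back]{From ticket entailment to counter systems and back via focussing\\[1ex]
{\footnotesize\mdseries The implication--negation fragment of $\T$ is decidable}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the implication--negation fragment of the relevant logic $\T$ of ticket entailment is decidable, and that it is complete for doubly exponential time. The corresponding fragments of $\E$ and $\R$ have been known to be decidable since the 1960s, whereas for $\T$ decidability was known only without negation.

The main step is a focussed calculus in which no rule copies its context. To show it complete, we encode each phase of a more liberal proof search as an unsatisfiable Boolean formula, and decode that formula into a proof with only two foci. This turns provability into a reachability problem for branching counter systems without alternation. It also yields an axiomatisation of the fragment, with the truth constant $\tr$, that uses neither distribution nor adjunction.
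\end{abstract}

\maketitle

\section{Introduction and motivation}

The relevant logics $\R$, $\E$ and $\T$ of Anderson and Belnap \cite{AB75} are undecidable \cite{Urq84,Knu26}. Their decision problems are therefore studied fragment by fragment, starting with the \emph{intensional} fragments, which omit conjunction and disjunction. For $\R$ and $\E$ proof search has served well:
\begin{itemize}
\item the implicational fragments are decidable, by Kripke \cite{Kri59};
\item so are the implication--negation fragments, by Belnap and Wallace \cite{BW65}, whose procedure for $\E$ also applies to $\R$, cf.~\cite{Urq99};
\item the implicational fragment of $\R$ is $\twoexp$-complete, by Schmitz \cite{Sch16}.
\end{itemize}

All of these results use sequents whose contexts are multisets, and $\T$ has resisted this treatment. In $\T$ an implication is a `ticket', which may be applied only to a premiss that depends on a hypothesis at least as recent as its own. Contexts are thus ordered. Even the implicational fragment stayed open for decades, until the work of Padovani \cite{Pad13} and of Bimb\'o and Dunn \cite{BD13}. Negation adds a further difficulty: goals become reusable hypotheses, and the hypotheses no longer form a single chain. To our knowledge the analogue of the Belnap--Wallace theorem has remained open.

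\begin{question}\label{q:main}
Is the set of theorems of $\T$ in the connectives $\to$ and $\neg$ decidable? If so, what is its complexity?
\end{question}

We show that this set is $\twoexp$-complete (Thm.~\ref{thm:main}). The question concerns theorems of the \emph{full} logic, so we must account for proofs that pass through conjunction, disjunction and distribution.

Our method resembles Das's analysis of multiplicative additive linear logic \cite{Das19}. He redesigns a focussed system, in the sense of Andreoli \cite{And92}, so that its rules are sorted by what they cost the machine that searches for a proof. In particular a rule that \emph{splits} its context among its premisses costs no alternation, while a rule that \emph{copies} it does. He then obtains tight bounds by encoding proof search into Boolean logic and back. We use some of his terminology, though none of his theorems.

In $\T$ the copying steps are case distinctions on the truth of a formula at a world. We separate the hypotheses into unordered \emph{tickets} and most recent \emph{foci}, and show that every case distinction can be made to split the tickets. The number of foci is then still unbounded. We reduce it to two by passing through Boolean logic, one phase at a time. What remains is a finite control, the pair of foci, with one counter for each kind of ticket. The results of Demri, Jurdzi\'nski, Lachish and Lazi\'c \cite{DJLL13} and of Schmitz \cite{Sch16} on such systems then apply.

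\smallskip
Sect.~\ref{sect:prelims} recalls $\T$, its semantics and branching counter systems. Sect.~\ref{sect:systems} introduces a multi-focussed system and a system with two foci, and proves the latter sound. Sect.~\ref{sect:complete} proves the former complete, even when restricted to subformulas. Sect.~\ref{sect:boolean} connects the two by way of Boolean formulas. Sect.~\ref{sect:encodings} gives the encodings to and from counter systems and the main result, and Sect.~\ref{sect:concs} concludes.

\section{Preliminaries on ticket entailment and counter systems}\label{sect:prelims}

This section fixes notation and states the published results that we use.

\subsection{The logic $\T$}
Formulas are built from variables and a constant $\tr$ using $\to,\neg,\wedge,\vee$, and $\to$ associates to the right. A formula is \emph{intensional} if it contains neither $\wedge$ nor $\vee$.

\begin{definition}[Hilbert systems]
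The system $\Hil$, on intensional formulas, has modus ponens and the following axiom schemes:
\[
\begin{array}{ll@{\qquad}ll}
(\mathrm I)& A\to A & (\mathrm N_1)& (A\to\neg B)\to B\to\neg A\\
(\mathrm B)& (B\to C)\to(A\to B)\to A\to C & (\mathrm N_2)& \neg\neg A\to A\\
(\mathrm B')& (A\to B)\to(B\to C)\to A\to C & (\mathrm N_3)& (A\to\neg A)\to\neg A\\
(\mathrm W)& (A\to A\to B)\to A\to B & (\tr)& \tr,\quad \tr\to A\to A
\end{array}
\]
The system $\T$ has these schemes for all formulas, modus ponens, the adjunction rule (from $A$ and $B$ infer $A\wedge B$), and the schemes
\[
\begin{gathered}
A_0\wedge A_1\to A_i,\qquad (A\to B)\wedge(A\to C)\to(A\to B\wedge C),\\
A_i\to A_0\vee A_1,\qquad (A\to C)\wedge(B\to C)\to(A\vee B\to C),\\
A\wedge(B\vee C)\to(A\wedge B)\vee(A\wedge C).
\end{gathered}
\]
\end{definition}

In $\Hil$ provable equivalence is a congruence, $\neg\neg A$ is equivalent to $A$, and $A\to B$ is equivalent to $\neg B\to\neg A$. The original $\T$ has no constant $\tr$; we note below that adding it is conservative.

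\subsection{Routley--Meyer frames}
We write $\tri xyz$ for the relation usually written $Rxyz^*$. This makes the symmetry due to contraposition visible.

\begin{definition}[Frames]
A \emph{frame} is a partially ordered set of worlds with an upward closed subset $O$, an order-reversing involution $*$, and a ternary relation such that:
\begin{enumerate}
\item[(F1)] $\tri xyz$ is symmetric in $y,z$, and is preserved when any argument decreases;
\item[(F2)] $y\le z$ if and only if $\tri oy{z^*}$ for some $o\in O$;
\item[(F3)] if $\tri xy{w^*}$ and $\tri wzu$, then $\tri yz{v^*}$ and $\tri xvu$ for some $v$;
\item[(F4)] if $\tri xyz$, then $\tri xy{v^*}$ and $\tri vyz$ for some $v$;
\item[(F5)] $\tri x{x^*}{x^*}$.
\end{enumerate}
A model assigns upward closed sets to variables. It interprets $\tr$ by $O$, and $\wedge,\vee$ pointwise. Further, $x\Vdash\neg A$ iff $x^*\nVdash A$, and $x\Vdash A\to B$ iff there are no $y\Vdash A$ and $z\Vdash\neg B$ with $\tri xyz$. A formula is \emph{valid} if it holds throughout $O$ in every model.
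\end{definition}

Given the symmetry in (F1), condition (F3) is the postulate for both $(\mathrm B)$ and $(\mathrm B')$.

\begin{theorem}[{\cite[Ch.~4]{RPMB82}}]\label{thm:rm}
The system $\T$ without $\tr$ is sound and complete for validity.
\end{theorem}

The two axioms for $\tr$ are valid by (F2). Hence all theorems of $\T$ are valid, and $\tr$ is a conservative addition.

\subsection{Branching counter systems}
A \emph{BVASS} (branching vector addition system with states) has a dimension $d$, finitely many states and rules, and a leaf state $q_0$. It derives configurations $(q,v)$, with $v\in\Nat^d$, from the axiom $(q_0,0)$. Writing $e_i$ for the unit vectors, each rule has one of the following forms, for specified states and $i$:
\[
\irule{inc}{(q',v)}{(q,v+e_i)}\qquad
\irule{dec}{(q',v+e_i)}{(q,v)}\qquad
\irule{sum}{(q_1,v_1)\quad(q_2,v_2)}{(q,v_1+v_2)}
\]
An \emph{expansion} derives $(q,v+e_i)$ from $(q,v+2e_i)$, for any $q$ and $i$.

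\begin{theorem}\label{thm:bvass}
Given a BVASS and a state $q_f$, we have the following:
\begin{enumerate}
\item Deciding whether $(q_f,v)$ is derivable for some $v$ is $\twoexp$-hard (\cite{DJLL13}; in this form, \cite[Sect.~3]{Sch16}).
\item Deciding whether $(q_f,0)$ is derivable when expansions are allowed is in $\twoexp$ \cite[Sect.~4]{Sch16}.
\end{enumerate}
\end{theorem}

\section{Focussed systems for proof search}\label{sect:systems}

We now give two calculi. The first is convenient for proving completeness, and the second for proving soundness and for computing.

\subsection{Tickets and foci}
We work in an extended language. Its formulas are the variables, $\tr$, the \emph{brackets} $[\Delta]$, where $\Delta$ is a finite multiset of at least two formulas, and the duals $\du A$ of all these. We put $\du{\du A}=A$.

An intensional formula is read in this language by taking $\neg A$ to be $\du A$ and $A\to B$ to be $[A,\du B]$. Formulas with the same reading are equivalent in $\Hil$, so we do not distinguish them. Larger brackets are only a device for the completeness proof.

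A set of formulas is \emph{closed} if it contains $\tr$, is closed under duals, and contains the members of $\Delta$ whenever it contains $[\Delta]$. For intensional $\phi$, let $\Sigma(\phi)$ be the least closed set containing $\phi$. It has linear size, and all its brackets are binary.

A \emph{sequent} $\Gamma\foc\Delta$ consists of a multiset $\Gamma$ of \emph{tickets} and a multiset $\Delta$ of \emph{at least two} \emph{foci}. Informally, it says that the foci are incompatible, given older hypotheses $\Gamma$ in any order.

\begin{definition}[The systems]
The multi-focussed system $\MT$ consists of the first two groups of rules in Fig.~\ref{fig:rules}. The system $\FT$ consists of the first and third groups, with exactly two foci in every sequent and only binary brackets. We write $\MT_\Sigma$ and $\FT_\Sigma$ when all formulas must belong to $\Sigma$.
\end{definition}

\begin{figure}[t]
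\noindent\textbf{Common rules:}
\[
\irule{id}{}{\foc A,\du A}\qquad
\irule{unit}{}{\tr\foc A,\du A}\qquad
\irule{app}{}{[\Delta]\foc\Delta}\qquad
\irule{c}{\Gamma,C,C\foc\Delta}{\Gamma,C\foc\Delta}
\]
\[
\irule{cut}{\Gamma\foc\Delta,C\qquad\Gamma'\foc\Delta',\du C}{\Gamma,\Gamma'\foc\Delta,\Delta'}\qquad
\irule{rel}{\Gamma,C\foc\Delta}{\Gamma\foc C,\du{[\Delta]}}
\]

\medskip\noindent\textbf{Rules of $\MT$ only:}
\[
\irule{foc}{\Gamma,C\foc\Delta}{\Gamma\foc\Delta,C}\qquad
\irule{fc}{\Gamma\foc\Delta,C,C}{\Gamma\foc\Delta,C}
\]

\medskip\noindent\textbf{Rules of $\FT$ only:}
\[
\irule{red}{\Gamma,C\foc A,A}{\Gamma\foc C,A}\qquad
\irule{mrg}{\Gamma,C\foc A,B\qquad\Gamma'\foc A,\du C}{\Gamma,\Gamma'\foc A,B}
\]
\[
\irule{em}{\Gamma,C\foc A,B\qquad\Gamma',D\foc A,B\qquad\Gamma''\foc\du C,\du D}{\Gamma,\Gamma',\Gamma''\foc A,B}
\]
\caption{The systems $\MT$ and $\FT$. Every sequent, including the conclusion of $\rn{fc}$, has at least two foci.}
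\label{fig:rules}
\end{figure}

Read bottom-up, the release rule $\rn{rel}$ ends a \emph{phase}: it turns one focus into a ticket and decomposes the other into new foci. Unlike in usual focussed systems, cuts are retained. Notice that every branching rule splits its tickets, so in the terminology of \cite{Das19} there is no co-nondeterministic phase. Notice also that in a derivable sequent every ticket is $\tr$ or a bracket.

\begin{example}
Let $f=A\to B=[A,\du B]$ and $g=A\to\neg B=[A,B]$. Cutting two instances of $\rn{app}$ gives $f,g\foc A,A$, and $\rn{red}$ gives $f\foc g,A$. A cut with $\rn{unit}$ adds the ticket $\tr$. Two $\rn{rel}$ steps then give $\foc\tr,\du\phi$ for $\phi=(A\to B)\to(A\to\neg B)\to\neg A$.
\end{example}

\subsection{Soundness of $\FT$}
For a list $\sigma=C_1,\dots,C_n$, write $\sigma\to A$ for $C_1\to\dots\to C_n\to A$. For a multiset $\Gamma$, write $\Gamma\yields A$ if $\Hil$ proves $\sigma\to A$ for \emph{every} listing $\sigma$ of $\Gamma$.

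By $(\mathrm B)$, a provable implication may be applied under any prefix $\sigma$. In particular $(\mathrm W)$ contracts two adjacent equal members of a prefix. The next lemma is a special case of the usual deduction theorem for $\T$, cf.~\cite{AB75,Pad13}.

\begin{lemma}[Composition]\label{lem:comp}
If $\Hil$ proves $\sigma\to A\to B$ and $\sigma'\to B\to C$, then it proves $\pi\to A\to C$ for every interleaving $\pi$ of $\sigma$ and $\sigma'$.
\end{lemma}
\begin{proof}
We use induction on the length of $\pi$, for all $A,B,C$. The empty case follows from $(\mathrm B)$. Let $\pi=\pi_0,D$.

If $D$ comes from $\sigma=\sigma_0,D$, apply the inductive hypothesis to $\sigma_0\to D\to(A\to B)$ and $\sigma'\to(A\to B)\to(A\to C)$. The latter is provable by $(\mathrm B)$. If $D$ comes from $\sigma'=\sigma'_0,D$, apply it to $\sigma'_0\to D\to(B\to C)$ and $\sigma\to(B\to C)\to(A\to C)$. The latter is provable by $(\mathrm B')$.
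\end{proof}

We thus have the following properties:
\begin{enumerate}
\item[(P1)] if $\Gamma\yields A$ and $\Hil$ proves $A\to B$, then $\Gamma\yields B$;
\item[(P2)] if $\Gamma,C\yields A$, then $\Gamma\yields C\to A$;
\item[(P3)] if $\Gamma,C,C\yields A$, then $\Gamma,C\yields A$;
\item[(P4)] if $\Gamma\yields A\to B$ and $\Gamma'\yields B\to C$, then $\Gamma,\Gamma'\yields A\to C$.
\end{enumerate}

\begin{proposition}[Soundness]\label{prop:sound}
If $\FT$ derives $\Gamma\foc A,B$, then $\Gamma\yields A\to\neg B$.
\end{proposition}
\begin{proof}
The conclusion is symmetric in $A,B$, by (P1) and $(\mathrm N_1)$. We use induction on the derivation. The initial sequents are instances of $(\mathrm I)$ and $(\tr)$. The rules $\rn c$, $\rn{cut}$ and $\rn{rel}$ are (P3), (P4) and (P2).

For $\rn{red}$, axiom $(\mathrm N_3)$ gives $\Gamma,C\yields\neg A$, and we apply (P2).

For the other two rules put $G=A\to\neg B$. In $\rn{mrg}$ we have $\Gamma\yields C\to G$ by (P2), and $\Gamma'\yields A\to C$. So $\Gamma,\Gamma'\yields A\to G$, and we apply $(\mathrm W)$. In $\rn{em}$, (P2) and contraposition give
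\[
\Gamma\yields\neg G\to\neg C,\qquad \Gamma''\yields\neg C\to D,\qquad \Gamma'\yields D\to G.
\]
So $\Gamma,\Gamma',\Gamma''\yields\neg G\to G$, and we apply $(\mathrm N_3)$ and $(\mathrm N_2)$.
\end{proof}

\section{Completeness of the multi-focussed system}\label{sect:complete}

In this section we show that $\MT_{\Sigma(\phi)}$ derives $\foc\tr,\du\phi$ for every valid intensional $\phi$. Throughout, `derivable' refers to $\MT$.

\subsection{A canonical frame}
For a set $x$ of extended formulas put $x^*=\{A:\du A\notin x\}$. For a multiset $\Gamma$, the notation $\Gamma\subseteq x$ means that all its members are in $x$.

\begin{definition}[Sides and clashes]
A \emph{side} is a set of pairs $(\Gamma,\Delta)$ of finite multisets, with $\Delta$ nonempty, that is closed under componentwise sums. Sides $\mathcal L,\mathcal R$ \emph{clash over} a set $\Omega$ of formulas if some sequent
\[
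\Gamma_0,\Gamma,\Gamma'\foc\Delta,\Delta'
\]
is derivable, with $\Gamma_0\subseteq\Omega$, $(\Gamma,\Delta)\in\mathcal L$ and $(\Gamma',\Delta')\in\mathcal R$.

A set $y$ of formulas is identified with the side $\{(\emptyset,\Delta):\emptyset\ne\Delta\subseteq y\}$. We write $x\cdot y$ for the side $\{(\Gamma,\Delta):\emptyset\neq\Gamma\subseteq x,\ \emptyset\ne\Delta\subseteq y\}$, and $\mathcal L+y$ for the least side containing $\mathcal L$ and $y$.
\end{definition}

The following is a version of the familiar pair extension lemma, cf.~\cite{DR02}.

\begin{lemma}[Extension]\label{lem:ext}
If $\mathcal L$ and $\mathcal R$ do not clash over $\Omega$, then there is a set $v$ such that $\mathcal L+v$ and $\mathcal R+v^*$ do not clash over $\Omega$. Moreover $A\in v$ whenever $(\emptyset,A)\in\mathcal L$, and $A\in v^*$ whenever $(\emptyset,A)\in\mathcal R$.
\end{lemma}
\begin{proof}
By Zorn's lemma take a maximal pair $(v,v')$ such that $\mathcal L+v$ and $\mathcal R+v'$ do not clash. Suppose $C\notin v$ and $\du C\notin v'$.

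Adding $C$ to $v$ produces a clash. Its sequent consists of tickets from $\Omega$, a pair from $\mathcal R+v'$, possibly a pair from $\mathcal L+v$, and one or more foci $C$. Since the first pair supplies a focus, $\rn{fc}$ reduces the copies of $C$ to one. Symmetrically, there is a derivable sequent consisting of tickets from $\Omega$, a pair from $\mathcal L+v$, possibly a pair from $\mathcal R+v'$, and one focus $\du C$. A cut on $C$ shows that $\mathcal L+v$ and $\mathcal R+v'$ clash, a contradiction.

So $C\in v$ or $\du C\in v'$, and by $\rn{id}$ not both. Hence $v'=v^*$. The last statement follows from maximality.
\end{proof}

\begin{proposition}[Completeness]\label{prop:complete}
If an intensional formula $\phi$ is valid, then $\foc\tr,\du\phi$ is derivable.
\end{proposition}
\begin{proof}
Suppose it is not derivable. By $\rn{fc}$, the sets $\{\tr\}$ and $\{\du\phi\}$ do not clash over $\emptyset$. Lemma~\ref{lem:ext} gives a set $o$ with $\tr\in o$ and $\phi\notin o$ such that $o$ and $o^*$ do not clash over $\emptyset$. By $\rn{foc}$ they do not clash over $o$ either. From now on all clashes are over $o$.

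A \emph{world} is a set $x$ that does not clash with $x^*$. Thus $o$ is a world, as is every set produced by Lemma~\ref{lem:ext}. Order the worlds by inclusion, let $O$ consist of those containing $\tr$, and let $\tri xyz$ mean that $x\cdot y$ does not clash with $z$.

We shall repeatedly use one $\rn{rel}$ step followed by $\rn{foc}$ steps, in this form:
\begin{equation}\label{eq:shift}
\text{if $\Gamma,\Gamma'\foc\Delta$ is derivable and $\Gamma'\neq\emptyset$, then so is $\Gamma\foc\Gamma',\du{[\Delta]}$.}
\end{equation}
Below, $\Gamma_0\subseteq o$, while $\Gamma_x$ and $\Delta_x$ denote nonempty multisets from $x$.

Clearly $*$ is an order-reversing involution on worlds, and (F1) holds.

\emph{(F2).} Let $\tr\in x$ and $\tri xy{z^*}$. For $A\in y$, the rule $\rn{unit}$ shows $\du A\notin z^*$, so $A\in z$. Conversely, if $y\subseteq z$ then $z^*\subseteq y^*$. A clash of $o\cdot y$ with $z^*$ would then be a clash of $y$ with $y^*$, so $\tri oy{z^*}$.

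\emph{(F3).} Let $\tri xy{w^*}$ and $\tri wzu$. Suppose $y\cdot z$ clashes with $x\cdot u$. Then some $\Gamma_0,\Gamma_x,\Gamma_y\foc\Delta$ is derivable, with $\Delta=\Delta_z,\Delta_u$. By \eqref{eq:shift}, so is $\Gamma_0,\Gamma_x\foc\Gamma_y,\du{[\Delta]}$. As $\tri xy{w^*}$, we get $[\Delta]\in w$. But then $\rn{app}$ contradicts $\tri wzu$. So there is no such clash, and Lemma~\ref{lem:ext} gives $v$ with $\tri yz{v^*}$ and $\tri xuv$.

\emph{(F4).} Let $\tri xyz$, and let $N$ be the set of all formulas $\du{[\Delta_y,\Delta_z]}$. By $\rn{app}$ and $\rn{foc}$, each sequent $\foc[\Delta],\Delta$ is derivable. Cutting with such sequents would turn a clash of $x\cdot y$ with $N$ into a clash of $x\cdot y$ with $z$. So Lemma~\ref{lem:ext} gives $v$ with $\tri xy{v^*}$ and $N\subseteq v^*$. If some $\Gamma_0,\Gamma_v\foc\Delta_y,\Delta_z$ were derivable, then \eqref{eq:shift} would give a clash of $v$ with $v^*$. Hence $\tri vyz$.

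\emph{(F5).} By $\rn{foc}$, a clash of $x\cdot x^*$ with $x^*$ would give a clash of $x$ with $x^*$.

So we have a frame. Make a variable true at the worlds that contain it. We claim that $x\Vdash A$ iff $A\in x$, for all intensional $A$. In the induction on $A$, only implication needs an argument.

If $[A,\du B]\in x$, $A\in y$ and $\du B\in z$, then $\rn{app}$ shows that $\tri xyz$ fails. Conversely, let $[A,\du B]\notin x$, so that its dual is in $x^*$. A clash of $\{A\}$ with $x\cdot\{\du B\}$ would give, by $\rn{fc}$ and \eqref{eq:shift}, a clash of $x$ with $x^*$. So Lemma~\ref{lem:ext} gives a world $y\ni A$ that does not clash with $x\cdot\{\du B\}$. Equivalently, $\{\du B\}$ does not clash with $x\cdot y$. A second use of the lemma gives a world $z\ni\du B$ with $\tri xyz$. This proves the claim.

Thus $\phi$ fails at $o\in O$, and is not valid.
\end{proof}

\subsection{Restricting to subformulas}
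Cuts cannot be removed altogether, since they are the only way to compose tickets. However, a Gentzen-style argument removes the cuts on large formulas.

\begin{proposition}[Analyticity]\label{prop:analytic}
Let $\phi$ be intensional and $\Sigma=\Sigma(\phi)$. If $\MT$ derives $\foc\tr,\du\phi$, then so does $\MT_\Sigma$.
\end{proposition}
\begin{proof}
Substitute $\tr$ for all variables outside $\phi$. The derivation now lies in $\MT_\Xi$ for a finite closed set $\Xi\supseteq\Sigma$ with the same variables as $\Sigma$. If $\Xi\neq\Sigma$, let $F=[\Lambda]$ be a bracket of greatest size in $\Xi\setminus\Sigma$. Neither $F$ nor $\du F$ is a member of any bracket in $\Xi$. So $\Xi\setminus\{F,\du F\}$ is closed, and it suffices to remove $F$ and $\du F$ from the derivation.

Instances of $\rn{id}$ and $\rn{unit}$ on $F$ can be derived from $F\foc\Lambda$: apply $\rn{rel}$, in the second case after a cut with $\rn{unit}$ on a member of $\Lambda$. Call an $\MT_\Xi$ derivation \emph{reduced} if it has no $\rn{id}$, $\rn{unit}$ or $\rn{cut}$ on $F$. In a reduced derivation, $F$ and $\du F$ are never foci of an initial sequent or of the premiss of $\rn{rel}$. Also, $\du F$ is never a ticket.

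Write superscripts for numbers of copies. We claim the following for reduced derivability, for all $n$:
\begin{enumerate}
\item from $\Pi\foc\Lambda$ and $\Gamma,F^n\foc\Delta$ we obtain $\Gamma,\Pi^n\foc\Delta$;
\item from $\Pi,C\foc\Lambda$ and $\Gamma\foc\Delta,F^n$ we obtain $\Gamma,\Pi^n\foc\Delta,C^n$;
\item from $\Gamma'\foc\Delta',F$ and $\Gamma\foc\Delta,\du F{}^n$ we obtain $\Gamma,\Gamma'^n\foc\Delta,\Delta'^n$.
\end{enumerate}
Each is proved by induction on the derivation of the second sequent. If the displayed copies are in the context of the last step, we use the inductive hypothesis and repeat the step. If one of them results from a contraction, we use the inductive hypothesis and contract what replaces it. This is allowed, since a focus is always replaced by at least one focus. It remains to treat steps that create a displayed copy.

In (1) such a step is $\rn{app}$, with conclusion $F\foc\Lambda$. We use $\Pi\foc\Lambda$ instead.

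In (2) it is a $\rn{foc}$ or $\rn{rel}$ step that moves a ticket $F$ into focus. In its premiss, first replace any other displayed copies by the inductive hypothesis. Then replace this ticket by $\Pi,C$ using (1), and apply the same rule to $C$.

In (3) it is a $\rn{rel}$ step from some $\Pi,C\foc\Lambda$ to $\Pi\foc C,\du F$, and $n=1$. Applying (2) to its premiss and to $\Gamma'\foc\Delta',F$ gives $\Gamma',\Pi\foc\Delta',C$, as required.

By (3) we can remove the cuts on $F$ one at a time, topmost first. In the resulting reduced derivation, any occurrence of $F$ or $\du F$ would persist to the end-sequent. So there is none.
\end{proof}

\section{Phases of proof search as Boolean formulas}\label{sect:boolean}

Within a phase, $\MT$ may accumulate many foci and may contract them on both sides of a cut. In this section we reorganise each phase so that it uses only two. Fix an intensional $\phi$ and put $\Sigma=\Sigma(\phi)$.

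\subsection{Certificates}
We use Boolean variables that each \emph{carry} a formula of $\Sigma$. The negation $\du\xi$ of a variable $\xi$ carries the dual formula.

A \emph{clause} is an expression $\Theta\foc u,u'$, where $\Theta$ is a finite set of literals and $u,u'$ are literals, such that $\FT_\Sigma$ derives the sequent of the formulas carried. An assignment \emph{satisfies} the clause if some literal in $\Theta\cup\{u,u'\}$ is false.

\begin{definition}[Certificates]
Give the formula occurrences of a sequent $\Gamma\foc\Delta$ distinct variables carrying them, called the \emph{inputs}. A \emph{certificate} for the sequent is a finite set $\mathcal C$ of clauses such that:
\begin{enumerate}
\item[(C1)] inputs occur only unnegated, and the inputs for $\Gamma$ occur only left of $\foc$;
\item[(C2)] no assignment making all inputs true satisfies $\mathcal C$;
\item[(C3)] for each input, $\mathcal C$ is satisfied by an assignment making that input false and all other inputs true.
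\end{enumerate}
\end{definition}

Condition (C3) expresses relevance: any refutation of $\mathcal C$ has to use every input.

\subsection{From certificates back to proofs}
The next argument is a form of hyperresolution \cite{Rob65} on the tickets. At each stage the foci are handled by the standard criterion for satisfiability of binary clauses, cf.~\cite{APT79}.

\begin{lemma}[Decoding]\label{lem:decode}
If $\Gamma\foc A,B$ has a certificate, then $\FT_\Sigma$ derives it.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the certificate, $I$ the set of inputs for $\Gamma$, and $\alpha,\beta$ the inputs for $A,B$. We consider only the inputs and the variables of $\mathcal C$.

Call a clause \emph{good} if it is a Boolean consequence of $\mathcal C$. The members of $\mathcal C$ are good, as is each clause $\foc u,\du u$. Good clauses are closed under $\rn{cut}$, $\rn{red}$, $\rn{mrg}$ and $\rn{em}$, applied to literals, with repetitions on the left merged by $\rn c$. Indeed these are steps of $\FT_\Sigma$, and each is sound for the Boolean reading.

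Call a set $\Theta$ of literals \emph{closing} if it has one of the following types:
\begin{enumerate}
\item[(i)] $\Theta\foc\alpha,\beta$ is good;
\item[(ii)] $\Theta\foc e,e$ is good, for some $e\in\{\alpha,\beta\}$;
\item[(iii)] $\Theta=\Theta_1\cup\Theta_2$, where $\Theta_1\foc\xi,\xi$ and $\Theta_2\foc\du\xi,\du\xi$ are good for some $\xi$.
\end{enumerate}
Let $L$ consist of $I$ and all literals occurring left of $\foc$ in $\mathcal C$. We claim that
\begin{equation}\label{eq:claim}
\text{every $V$ with $I\subseteq V\subseteq L$ has a closing subset.}
\end{equation}
This suffices. For $V=I$, type (ii) contradicts (C3) for the focus other than $e$, and type (iii) contradicts (C3) for $\alpha$. For type (i), (C3) forces $\Theta=I$. Then $I\foc\alpha,\beta$ is a clause, so $\FT_\Sigma$ derives $\Gamma\foc A,B$.

We prove \eqref{eq:claim} by induction on $|L\setminus V|$. Suppose for contradiction that $V$ has no closing subset. A \emph{$V$-clause} is a good clause whose left side is contained in $V$. Put
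\[
U_0=\{\alpha,\beta\}\cup\{\du\ell:\ell\in L\setminus V\}.
\]

\smallskip\noindent\emph{Step 1: some $V$-clause has both foci in $U_0$.}
Suppose not, and extend $U_0$ to a maximal set $U$ of literals such that no $V$-clause has both foci in $U$. By $\rn{id}$, the set $U$ contains no complementary pair.

Suppose that neither $\xi$ nor $\du\xi$ is in $U$. By maximality there are $V$-clauses with foci $\xi,u$ and $\du\xi,u'$, where $u\in U\cup\{\xi\}$ and $u'\in U\cup\{\du\xi\}$. There are three cases.
\begin{itemize}
\item If $u,u'\in U$, one cut gives a $V$-clause with foci $u,u'$.
\item If $u=\xi$ and $u'\in U$, two cuts give a $V$-clause with foci $u',u'$. The case $u\in U$, $u'=\du\xi$ is symmetric.
\item If $u=\xi$ and $u'=\du\xi$, then $V$ has a closing subset of type (iii).
\end{itemize}
Each is impossible, so $U$ is the set of true literals of an assignment.

Change this assignment to make the variables in $I$ true. By (C1), this affects no focus of a clause in $\mathcal C$ and no literal in $L\setminus V$. All inputs are now true. A member of $\mathcal C$ that is a $V$-clause has a false focus. Any other member has a literal from $L\setminus V$ on its left, and that literal is false. So $\mathcal C$ is satisfied, contradicting (C2).

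\smallskip\noindent\emph{Step 2: the foci other than $\alpha,\beta$ can be removed.}
Let $K$ be a $V$-clause with both foci in $U_0$. Consider a focus $\du\ell$ of $K$ with $\ell\in L\setminus V$. By the inductive hypothesis $V\cup\{\ell\}$ has a closing subset, which must contain $\ell$. Fix one and give its type to the focus $\du\ell$. According to this type we have:
\begin{enumerate}
\item[(i)] a good clause $\Theta,\ell\foc\alpha,\beta$ with $\Theta\subseteq V$;
\item[(ii)] a $V$-clause with foci $\ell,e$, where $e\in\{\alpha,\beta\}$;
\item[(iii)] a $V$-clause with foci $\ell,\ell$.
\end{enumerate}
Here (ii) is obtained by $\rn{red}$. For (iii), suppose by symmetry that $\ell\in\Theta_1$, so that $\rn{red}$ gives $\Theta_1\setminus\{\ell\}\foc\ell,\xi$. If also $\ell\in\Theta_2$, apply $\rn{red}$ to $\Theta_2\foc\du\xi,\du\xi$ and cut once. Otherwise cut the former clause against both foci of $\Theta_2\foc\du\xi,\du\xi$.

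We now modify $K$, keeping it a $V$-clause. By a cut, replace each focus of type (ii) with the corresponding $e$. Suppose next that $K$ has foci $\du\ell,u$, with $\du\ell$ of type (iii). Cutting two copies of $K$ against the $V$-clause with foci $\ell,\ell$ gives a $V$-clause with foci $u,u$, which we take as the new $K$. If $u=\du{\ell'}$ also has type (iii), this clause and the $V$-clause with foci $\ell',\ell'$ give a closing subset of $V$, which is impossible.

So we may assume that each focus of $K$ is $\alpha$, $\beta$, or of type (i). If neither focus has type (i), then the left side of $K$ is closing. If one has type (i), then $\rn{mrg}$ gives a $V$-clause with foci $\alpha,\beta$. If both have, then $\rn{em}$ gives one. In every case $V$ has a closing subset, and this contradiction proves \eqref{eq:claim}.
\end{proof}

\subsection{From proofs to certificates}

\begin{lemma}[Encoding]\label{lem:encode}
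Every sequent derivable in $\MT_\Sigma$ has a certificate.
\end{lemma}
\begin{proof}
We use induction on the derivation. Any sequent derivable in $\FT_\Sigma$ has a certificate consisting of one clause, made of its inputs. This covers the initial sequents, since the brackets of $\Sigma$ are binary.

It also covers $\rn{rel}$. The premiss has two foci, and has a certificate by the inductive hypothesis. So $\FT_\Sigma$ derives it by Lemma~\ref{lem:decode}, and hence derives the conclusion.

For $\rn{foc}$ we keep the certificate. For $\rn c$ and $\rn{fc}$ we identify the two inputs concerned, using $\rn c$ where both occur on the left of a clause. Condition (C3) holds for the merged input because, by (C1), making a further input false preserves satisfaction.

For $\rn{cut}$, take certificates of the premisses on disjoint variables, with inputs $\xi$ for $C$ and $\xi'$ for $\du C$. Substitute $\du\xi$ for $\xi'$ and take the union; $\xi$ is no longer an input. Condition (C1) is clear. If all inputs are true, the first certificate fails when $\xi$ is true and the second when $\xi$ is false, which gives (C2). For (C3), let $\eta$ be an input coming from the first premiss, say. Combine the assignment for $\eta$ in the first certificate with the assignment for $\xi'$ in the second. Both make $\xi$ true, and together they satisfy the union.
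\end{proof}

We can now close the circle between the systems.

\begin{theorem}[Focussing theorem for $\T$]\label{thm:foc}
For intensional $\phi$, the following are equivalent:
\begin{enumerate}
\item $\T$ proves $\phi$.
\item $\FT_{\Sigma(\phi)}$ derives $\foc\tr,\du\phi$.
\item $\Hil$ proves $\phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Then $\phi$ is valid, so $\MT_{\Sigma(\phi)}$ derives $\foc\tr,\du\phi$ by Props.~\ref{prop:complete} and~\ref{prop:analytic}. Lemmas~\ref{lem:encode} and~\ref{lem:decode} give (2). Assuming (2), Prop.~\ref{prop:sound} shows that $\Hil$ proves $\tr\to\phi$, and (3) follows by modus ponens. Finally $\Hil$ is a subsystem of $\T$.
\end{proof}

\section{Encodings to and from counter systems}\label{sect:encodings}

It remains to calibrate $\FT$ against BVASSs, which we do in both directions.

\subsection{From $\T$ to BVASSs}

\begin{proposition}\label{prop:upper}
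Provability of intensional formulas in $\T$ is in $\twoexp$.
\end{proposition}
\begin{proof}
Let $\Sigma=\Sigma(\phi)$. We build a BVASS with one counter for each member of $\Sigma$. Its states are a leaf state, the two-element multisets from $\Sigma$, and some auxiliary states. A sequent $\Gamma\foc A,B$ corresponds to the state $\{A,B\}$ with vector $\Gamma\in\Nat^\Sigma$. The rule $\rn c$ is then exactly expansion.

Up to the choice of contexts, the other rules of $\FT_\Sigma$ have $O(|\Sigma|^4)$ instances. We implement each one with its own auxiliary states:
\begin{itemize}
\item $\rn{unit}$ and $\rn{app}$ are increments from the leaf state;
\item $\rn{id}$ is an increment from the leaf state followed by the same decrement;
\item $\rn{rel}$ and $\rn{red}$ are decrements, and $\rn{cut}$ is a sum;
\item $\rn{mrg}$ and $\rn{em}$ first decrement the displayed tickets in their premisses, and then perform one or two sums.
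\end{itemize}
No expansion is possible at the leaf state or within $\rn{id}$. An expansion within $\rn{mrg}$ or $\rn{em}$ can be postponed to the conclusion, since only sums intervene.

So the configuration $(\{\tr,\du\phi\},0)$ is derivable with expansions just if $\FT_\Sigma$ derives $\foc\tr,\du\phi$. The BVASS is constructed in polynomial time, and we conclude by Thms.~\ref{thm:foc} and~\ref{thm:bvass}.
\end{proof}

\subsection{From BVASSs to $\T$}
We adapt Schmitz's reduction for $\R$ \cite{Sch16}, and prove it faithful by a model, in the manner of Urquhart \cite{Urq90}. In $\T$ the units of a counter must be usable in any order, so we represent them by tickets. We use Meyer's theorem that $\R$, which contains $\T$, is conservative over its implicational fragment \cite[Sect.~28.3]{AB75}. That fragment is axiomatised by $(\mathrm I)$, $(\mathrm B)$, $(\mathrm W)$ and permutation, with modus ponens.

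\begin{proposition}\label{prop:lower}
Provability in $\T$ of formulas in $\to,\neg$ is $\twoexp$-hard.
\end{proposition}
\begin{proof}
Take a BVASS and a state $q_f$. Use the states as variables, along with fresh variables $z,x_1,\dots,x_d$, and put $c_i=z\to x_i$. Let $R_1,\dots,R_m$ list, without repetition, the following \emph{rule formulas}:
\begin{itemize}
\item $z\to q_0$ and $z\to z\to z$;
\item $x_i\to q'\to q$ and $q'\to q$, for each increment of $i$ from $q'$ to $q$;
\item $(c_i\to z\to q')\to q$, for each decrement of $i$ from $q'$ to $q$;
\item $q_1\to q_2\to q$, for each sum from $q_1,q_2$ to $q$.
\end{itemize}
Put
\[
G=R_1\to\dots\to R_m\to q_f\to q_f,\qquad
\phi=G\to R_1\to\dots\to R_m\to z\to q_f.
\]
By Thm.~\ref{thm:bvass}, it suffices to show that $\T$ proves $\phi$ just if some $(q_f,v)$ is derivable.

For $w\in\Nat^d$, let $c^w$ be the multiset with $w_i$ copies of each $c_i$. We claim that if $(q,v)$ is derivable and $w\le v$, then $\Gamma,c^w\yields z\to q$ for some multiset $\Gamma$ of rule formulas. We use induction on the derivation. We also use $\rn{mrg}$ for $\yields$, as justified in the proof of Prop.~\ref{prop:sound}.
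\begin{itemize}
\item For the axiom, take $\Gamma$ to be $z\to q_0$.
\item For an increment with $w_i=0$, apply the inductive hypothesis to $w$ and compose with the ticket $q'\to q$. If $w_i>0$, apply it to $w-e_i$ and compose in the same way. Then discharge the ticket $q'\to q$ by $\rn{mrg}$, using $c_i,(x_i\to q'\to q)\yields z\to q'\to q$.
\item For a sum, write $w=w^1+w^2$ with $w^j\le v_j$. Compose the inductive hypothesis for $w^1$ with $q_1\to q_2\to q$, and that for $w^2$ with $q_2\to q$. Then discharge $q_2\to q$ by $\rn{mrg}$.
\item For a decrement, we have $\Gamma,c^w,c_i\yields z\to q'$. Compose with the ticket $z\to z$ and use (P2) twice to get $\Gamma,c^w\yields(z\to z)\to(c_i\to z\to q')$. Now compose with the tickets $z\to z\to z$ and $(c_i\to z\to q')\to q$.
\end{itemize}
So if $(q_f,v)$ is derivable, then by (P3) we have $\Gamma\yields z\to q_f$ for a \emph{set} $\Gamma$ of rule formulas. By $(\mathrm I)$, the system $\Hil$ also proves $G\to R_1\to\dots\to R_m\to q_f\to q_f$. List $\Gamma$ in the order of the $R_j$, and interleave the two prefixes so that equal formulas are adjacent. Lemma~\ref{lem:comp} and $(\mathrm W)$ then give $\phi$.

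Conversely, suppose that no $(q_f,v)$ is derivable. Interpret implicational formulas by downward closed subsets of $\Nat^d$, with $X\to Y=\{w:w+X\subseteq Y\}$. Call a formula \emph{true} if its value contains $0$. Modus ponens preserves truth. The axioms $(\mathrm I)$, $(\mathrm B)$ and permutation are true since $\Nat^d$ is a commutative monoid, and $(\mathrm W)$ is true by downward closure.

Give $z$ the value $\{0\}$ and $x_i$ the value $\{0,e_i\}$, so that $c_i$ also has value $\{0,e_i\}$. Give a state $q$ the set of all $w$ such that some $(q,v)$ with $v\ge w$ is derivable. Each rule formula is then true, by the corresponding rule of the BVASS, and $z$ is true. As $q_f$ has empty value, $G$ is true while $q_f$ is not. So $\phi$ is not true. Hence it is not a theorem of $\R$, nor of $\T$.
\end{proof}

\subsection{Main result}
This answers Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
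We have the following:
\begin{enumerate}
\item The implication--negation fragment of $\T$ is decidable. It is $\twoexp$-complete, with or without the constant $\tr$.
\item With $\tr$, this fragment is axiomatised by $\Hil$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first item follows from Props.~\ref{prop:upper} and~\ref{prop:lower}, since $\tr$ is a conservative addition by Thm.~\ref{thm:rm}. The second is contained in Thm.~\ref{thm:foc}.
\end{proof}

\section{Conclusions and further remarks}\label{sect:concs}

We have shown that the Belnap--Wallace decidability theorem holds for ticket entailment, and determined the exact complexity. The order on hypotheses, which is what separates $\T$ from $\R$, is needed only to tell foci from tickets. Once the case distinctions in each phase are reorganised, cf.~Sect.~\ref{sect:boolean}, two foci suffice and the rest is counting.

The absence of rules that copy their context is essential. Adding conjunction introduces such a rule, and the implication--conjunction fragment of $\T$ has no primitive recursive decision procedure \cite{Urq99}.

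\smallskip
Two neighbouring problems are not settled here. The first is to add fusion. A fusion in focus hides a ticket that may not be permuted with the others, so our sequents do not directly accommodate it. The second concerns the subsystem of $\Hil$ without $\tr$. Our proof uses $\tr$ to reason about all theorems at one world. We do not claim that the implication--negation axioms alone derive the whole fragment, nor that the system they generate is decidable.

\end{document}
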